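\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Orb}{\mathfrak{O}}
\renewcommand{\arraystretch}{1.25}

\title{\textsf{\textbf{A short derivation of the spectral curves of the\\ Chern--Simons matrix model for spherical Seifert spaces}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Borot and Eynard showed that the Chern--Simons matrix model of a Seifert space with positive orbifold Euler characteristic has an algebraic spectral curve, and found its Weyl group, its Newton polygon and the coefficients on the boundary of the polygon. We give a short, self-contained proof. The sheet transitions are reflections of one lattice, written down for all Seifert spaces at once, and the Cauchy--Schwarz inequality shows that they generate a finite group. The roots of this lattice are explicit, so that all the data of the curves, including the curve of degree $240$ of the Poincar\'e sphere, are obtained by hand. One genus in the original table is corrected. The proof also shows that the equilibrium measure is unique and off-critical for every Seifert space and every positive coupling.
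\end{abstract}

\section{Introduction}

\subsection{Scope}

Fix positive integers $a_1,\ldots,a_r$ and a real number $u>0$, and put
\[
a=\mathrm{lcm}(a_1,\ldots,a_r),\qquad \chi=2-r+\sum_{m=1}^r\frac1{a_m},\qquad c=e^{-\chi u/2a},\qquad \zeta_q=e^{2\ii\pi/q},\qquad \zeta=\zeta_a .
\]
On a Seifert space over the sphere with exceptional fibers of orders $a_m$, Chern--Simons theory around the trivial connection leads \cite{Marino} to the measure
\begin{equation}\label{model}
\prod_{1\le i<j\le N}e^{\Psi(t_i-t_j)}\prod_{i=1}^N e^{-Nt_i^2/2u}\,\dd t_i,\qquad
\Psi(t)=(2-r)\ln\Big|\sinh\frac t2\Big|+\sum_{m=1}^r\ln\Big|\sinh\frac t{2a_m}\Big| .
\end{equation}
Its large $N$ limit is described by the \emph{equilibrium measure} $\lambda$, the probability measure on $\R$ which minimizes
\[
\mathcal E[\lambda]=\int\frac{t^2}{2u}\,\dd\lambda(t)-\frac12\iint\Psi(t-t')\,\dd\lambda(t)\,\dd\lambda(t').
\]
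Following \cite{BE}, we encode $\lambda$ in the functions
\[
W(x)=\int\frac{x\,\dd\lambda(t)}{x-e^{t/a}},\qquad Y(x)=-x\,\exp\Big[-\frac{\chi u}{a}\Big(W(x)-\frac12\Big)\Big].
\]
The branches of the spectral curve are products of rotated copies of $Y$. For $v:\Z_a\to\Z$, we set
\[
y_v(x)=\prod_{k\in\Z_a}Y(\zeta^kx)^{v(k)},\qquad M_v(x)=\prod_{k\in\Z_a}(-\zeta^kx)^{v(k)},\qquad n(v)=\sum_{k\in\Z_a}v(k).
\]
Thus $M_v$ is a root of unity times $x^{n(v)}$. The passage from one branch to another will be given by
\begin{equation}\label{defT}
\boxed{T_kv=v-v(k)\,\alpha(\cdot-k),\qquad \alpha(k)=2-r+\#\{m\,:\,a_m\mid k\}.}
\end{equation}
Note that $\alpha(0)=2$ and $n(\alpha)=a\chi$. Let $E\subseteq\R^{\Z_a}$ be the span of the translates of $\alpha$, and $\G\subseteq\mathrm{GL}(E)$ the group generated by the $T_k$.

\subsection{Outline and main results}

Our purpose is to prove \cite[Proposition 1.1]{BE}, in the following explicit form. For a Laurent polynomial, $\deg_x$ means the difference between the extreme powers of $x$.

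\begin{theorem}\label{main}
Assume $\chi>0$. Then $\G$ is the Weyl group of a finite simply-laced root system. Let $\Orb$ be the orbit of any non-zero integer vector of $E$, and
\[
P(x,y)=\prod_{v\in\Orb}\big(y-y_v(x)\big),\qquad P_0(x,y)=\prod_{v\in\Orb}\big(y-M_v(x)\big).
\]
\begin{itemize}
\item[$(i)$] $P$ is an irreducible element of $\C[x^{\pm1},y]$. On the smooth compact model $\mathcal S$ of the curve $P=0$, the sheets of $x:\mathcal S\to\widehat\C$ are labeled by $\Orb$, and the monodromy is the action of $\G$ on $\Orb$.
\item[$(ii)$] $P$ and $P_0$ have the same Newton polygon. If $(i,j)$ lies on its boundary, the coefficient of $x^iy^j$ in $P$ is $c^{|i|}$ times the coefficient of $x^iy^j$ in $P_0$.
\item[$(iii)$] In the following cases, where $\gcd(a_1,a_2)=1$ and $p\ge2$, there is an orbit of minimal order, on which $\G$ acts faithfully, with these data:
\[
\begin{array}{|c|cc|c|c|}
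\hline (a_1,\ldots,a_r)&\deg_xP&\deg_yP&\mathrm{genus}&\G\\
\hline (a_1,a_2)&2a_1a_2&a_1+a_2&(a_1-1)(a_2-1)&A_{a_1+a_2-1}\\
(2,2,p),\ p\ \mathrm{odd}&4p&2(p+1)&2p-1&D_{p+1}\\
(2,2,p),\ p\ \mathrm{even}&p&p+1&0&A_p\\
(2,3,3)&8&8&5&D_4\\
(2,3,4)&36&27&46&E_6\\
(2,3,5)&540&240&1471&E_8\\
\hline
\end{array}
\]
The corresponding polynomials $P_0$ are listed in Section~\ref{cases}.
\end{itemize}
\end{theorem}

Three entries differ from the table of \cite{BE}. The genus $2p+1$ printed there in the second row is incorrect. The degrees in $x$ printed there in the first and third rows, $a_1a_2$ and $2p$, are those of other coordinates $y$ on the same curves. We justify the correction and construct these coordinates in \S~\ref{compare}. The converse statement of \cite{BE} comes at no extra cost.

\begin{proposition}\label{negative}
If $\chi<0$, none of the functions $y_v$ with $v\neq0$ is algebraic.
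\end{proposition}

Section~\ref{S2} describes $y_v$ near the cuts. It rests on properties of $\lambda$ which are proved in Appendix~\ref{app}. Section~\ref{S3} proves everything except $(iii)$, without distinguishing cases, and Section~\ref{cases} fills in the table. The applications given in \cite{BE} to topological recursion and to knot invariants are not revisited.

\subsection{Relation to earlier work}

The functions $y_v$, the maps $T_k$ and their interpretation as reflections, the product over an orbit and the Riemann--Hurwitz count are all due to Borot and Eynard \cite{BE}, after the treatment of lens spaces in \cite{BEM}. The later works \cite{BB,Brini} build on their result and relate the curves to Toda chains of type ADE. The monodromy construction is developed for general interaction matrices in \cite[Chapter 13]{BGG}. We keep this framework, and replace its three laborious steps.
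\begin{itemize}
\item[$\bullet$] In \cite{BE}, $\G$ is shown to be finite one geometry at a time, by projecting on $E$ and searching for a basis in which a Cartan matrix can be recognized. Here finiteness is the inequality \eqref{CS}.
\item[$\bullet$] In \cite{BE}, a vector with a small orbit is then found by linear algebra, and its orbit is generated, in $\Z^{30}$ for the Poincar\'e sphere. The slopes, boundary coefficients and genus are extracted from that list. Here the orbits have a closed description, and the sum rule \eqref{sumrule} gives the genus from the slopes.
\item[$\bullet$] In \cite{BE}, uniqueness of $\lambda$ requires a Fourier transform whose sign is checked case by case, and regularity is imported from \cite{BGK}. Here we only use the concavity of $\Psi$ and one variation of $\mathcal E$.
\end{itemize}

The tools are not new. The quadratic form in \eqref{form} is Katz's index of rigidity \cite{Katz}, which Crawley-Boevey \cite{CB} related to star-shaped Dynkin diagrams. The concavity of $\Psi$ is used in \cite[Appendix A.3]{BE} to obtain a connected support with square root edges. Uniqueness by convexity in the quantile function goes back to McCann \cite{McCann} and Blower \cite{Blower}. The quadratic equation for the Stieltjes transform is classical, see \cite{DKM}, and positivity of the density is proved for a related model in \cite[Appendix C]{BGKsinh}.

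\section{The matrix model}\label{S2}

\subsection{Equilibrium measure}

The function $\Psi'(z)-2/z$ is holomorphic in the strip $|\mathrm{Im}\,z|<2\pi$. In this strip, away from the support of $\lambda$, we consider the derivative of the effective potential:
\begin{equation}\label{defF}
F(z)=\frac zu-\int\Psi'(z-t)\,\dd\lambda(t).
\end{equation}

\begin{theorem}\label{eq}
Whatever the sign of $\chi$, the functional $\mathcal E$ has a unique minimizer $\lambda$, and its support is a segment $[-\tau,\tau]$ with $\tau>0$. The function $H=F^2$ is holomorphic in the whole strip. It is negative on $(-\tau,\tau)$ and has simple zeros at $\pm\tau$. On the support, $\lambda$ has density $\rho=\sqrt{-H}/2\pi$, and $F(t\pm\ii0)=\pm2\ii\pi\rho(t)$.
\end{theorem}

The proof is given in Appendix~\ref{app}. In particular $\rho$ is positive inside its support and vanishes like a square root at the edges. This is the off-criticality predicted in \cite[Conjecture 4.2]{BE}. Uniqueness for $\chi<0$ is the first assertion of \cite[Conjecture 2.5]{BE}.

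\subsection{Change of variable and behavior near the cuts}

The functions $y_v$ are holomorphic and non-zero in $\C^\times$ minus the $a$ disjoint cuts $\Gamma_k=\zeta^{-k}[e^{-\tau/a},e^{\tau/a}]$. Since $W(0)=0$ and $W(\infty)=1$, they are meromorphic at $0$ and $\infty$, with
\begin{equation}\label{asym}
y_v(x)\mathop{\sim}_{x\to0}M_v(x/c),\qquad y_v(x)\mathop{\sim}_{x\to\infty}M_v(cx).
\end{equation}

\begin{lemma}\label{local}
Near $\Gamma_k$, write $\zeta^kx=e^{z/a}$. For every $v$, there is a function $h$, holomorphic and non-zero in a full neighborhood of $\Gamma_k$, such that
\begin{equation}\label{loc}
\boxed{y_v=h\,e^{\chi u\,v(k)F(z)/2},\qquad y_{T_kv}=h\,e^{-\chi u\,v(k)F(z)/2}.}
\end{equation}
\end{lemma}
\begin{proof}
After rotating $x$, we may assume $k=0$. Put $\Omega_v(x)=\sum_lv(l)\big(W(\zeta^lx)-\frac12\big)$, so that $y_v=M_ve^{-\chi u\Omega_v/a}$. If $q$ divides $a$, we have $\prod_{l\equiv j\,(q)}(s-\zeta^lx)=s^{a/q}-\zeta_q^jx^{a/q}$. Setting $s=0$, or taking the logarithmic derivative in $x$ at $s=e^{t/a}$, gives
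\begin{equation}\label{cyc}
\prod_{l\equiv j\,(q)}(-\zeta^lx)=-\zeta_q^j\,x^{a/q},\qquad
\sum_{l\equiv0\,(q)}\Big(\frac{\zeta^lx}{\zeta^lx-e^{t/a}}-\frac12\Big)=\frac a{2q}\coth\frac{z-t}{2q}.
\end{equation}
Combine these formulas for $q=1$, with weight $2-r$, and for $q=a_1,\ldots,a_r$. We obtain
\begin{equation}\label{yalpha}
M_\alpha=e^{\chi z},\qquad \Omega_\alpha=a\big(z/u-F(z)\big),\qquad\text{hence}\qquad y_\alpha=e^{\chi uF(z)}.
\end{equation}
The vector $v'=v-v(0)\alpha/2$ vanishes at $0$, so $\Omega_{v'}$ is holomorphic near $\Gamma_0$. The first formula in \eqref{loc} therefore holds with $h=M_v\exp(-\chi v(0)z/2-\chi u\Omega_{v'}/a)$. The second one follows from $y_{T_0v}=y_v\,y_\alpha^{-v(0)}$.
\end{proof}

For $\chi\ne0$, Theorem~\ref{eq} and Lemma~\ref{local} have two immediate consequences.
\begin{itemize}
\item[(A)] The continuation of $y_v$ through the interior of $\Gamma_k$ is $y_{T_kv}$, because the continuation of $F$ is $-F$.
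\item[(B)] The functions $y_v$ are pairwise distinct. Indeed, if $v(k)\ne v'(k)$, the ratio $y_v/y_{v'}$ is branched at the ends of $\Gamma_k$.
\end{itemize}
Moreover, the ratio of the two boundary values of $y_v$ on $\Gamma_k$ is $\exp(2\ii\pi\chi u\,v(k)\rho)$. So any $y_v$ with $v\neq0$ determines the equilibrium measure.

\section{Algebraic study of the sheet transitions}\label{S3}

\subsection{The root system}\label{rootsys}

Let $L$ be the lattice of tuples $w=(w_1,\ldots,w_r)$ of functions $w_m:\Z_{a_m}\to\Z$ which all have the same sum. We call this sum the \emph{level} $\ell(w)$. With a dot for the standard scalar product, we set
\begin{equation}\label{form}
\boxed{\langle w,w'\rangle=(2-r)\,\ell(w)\ell(w')+\sum_{m=1}^rw_m\cdot w'_m,\qquad e_k=(\delta_k,\ldots,\delta_k),}
\end{equation}
where $\delta_k$ is the indicator function of the class of $k$. By the definition of $\alpha$,
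\begin{equation}\label{gram}
\langle e_k,e_l\rangle=\alpha(k-l).
\end{equation}
The Cauchy--Schwarz inequality $w_m\cdot w_m\ge\ell(w)^2/a_m$ gives
\begin{equation}\label{CS}
\boxed{\langle w,w\rangle\ge\chi\,\ell(w)^2,}
\end{equation}
and at level $0$ the form is the standard one. It is thus positive definite when $\chi>0$, which we now assume.

Put $\hat w(k)=\langle w,e_k\rangle$. The map $w\mapsto\hat w$ vanishes on the orthogonal of the $e_k$, and by \eqref{gram} it maps their span isomorphically onto $E$. It transforms the reflection $s_kw=w-\langle w,e_k\rangle e_k$ into $T_k$. Hence $\G$ is the group generated by the $s_k$. The images of the $e_k$ under this group have squared length $2$ and lie in the integral Euclidean lattice $Q=\sum_k\Z e_k$, so they are finite in number. They form a simply-laced root system $\mathfrak R$, with root lattice $Q$ and Weyl group $\G$. This proves the first assertion of Theorem~\ref{main}.

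The same description of $\G$ holds for any vectors $e_k$ of a Euclidean space which satisfy \eqref{gram}. We note for later use that $\G$ preserves each coset of $Q$, and that $w\mapsto\hat w$ is injective on such a coset.

\subsection{The polynomial equation: proof of $(i)$}

Near $\Gamma_k$, the functions $y_v$ with $v(k)=0$ are holomorphic. The other elements of $\Orb$ come in pairs $\{v,T_kv\}$, and by \eqref{loc} each pair contributes to $P$ the factor
\[
y^2-2h\cosh\big(\chi u\,v(k)F/2\big)\,y+h^2 .
\]
The hyperbolic cosine is an entire function of $F^2=H$, so this factor is holomorphic near $\Gamma_k$, ends included. The coefficients of $P$ are therefore holomorphic in $\C^\times$. By \eqref{asym}, they are Laurent polynomials.

By (B), the roots $y_v$ of $P$ are distinct. They are single-valued outside the cuts, so by (A) the monodromy group is generated by the $T_k$. It is transitive on $\Orb$, hence $P$ is irreducible.\hfill$\Box$

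\subsection{The Newton polygon: proof of $(ii)$}\label{newton}

Let $d=|\Orb|$. Denote by $N_j^-$ (resp.\ $N_j^+$) the sum of the $j$ smallest (resp.\ largest) of the $d$ numbers $n(v)$. The Newton polygon of $P_0$ is the Minkowski sum of the segments joining $(0,1)$ to $(n(v),0)$, so the lattice points on its boundary are the $(N_j^\pm,d-j)$.

The coefficient of $y^{d-j}$ in $P$ is $(-1)^j$ times the $j$-th elementary symmetric function of the $y_v$. By \eqref{asym}, it only contains powers $x^i$ with $N_j^-\le i\le N_j^+$. Its term of degree $N_j^-$ is the same as in $P_0(x/c,y)$, and its term of degree $N_j^+$ is the same as in $P_0(cx,y)$. Finally, $T_k$ permutes $\Orb$ and changes the sign of $v(k)$, so $\sum_{v\in\Orb}v=0$. Hence $N_j^-\le0\le N_j^+$, and on both sides the extra factor is $c^{|i|}$.\hfill$\Box$

\subsection{The genus and a sum rule}

The covering $x:\mathcal S\to\widehat\C$ is branched only over the ends of the cuts, and the monodromy at each end of $\Gamma_k$ is the involution $T_k$. The Riemann--Hurwitz formula gives the genus
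\begin{equation}\label{genus}
\mathfrak g=1-d+\tfrac12\,\#\big\{(v,k)\in\Orb\times\Z_a\,:\,v(k)\ne0\big\}.
\end{equation}

\begin{lemma}
Whatever the sign of $\chi$, a finite set $\Orb\subseteq\Z^{\Z_a}$ which is stable under all the $T_k$ satisfies
\begin{equation}\label{sumrule}
2\sum_{v\in\Orb}n(v)^2=a\chi\sum_{v\in\Orb}\sum_{k\in\Z_a}v(k)^2 .
\end{equation}
\end{lemma}
\begin{proof}
The substitution $v\to T_kv$ changes $v(k)$ into $-v(k)$, and $n(v)$ into $n(v)-a\chi\,v(k)$. Performing it in $\sum_vv(k)n(v)$ gives $2\sum_vv(k)n(v)=a\chi\sum_vv(k)^2$. Now sum over $k$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{negative}.} If $y_v$ is algebraic, it has finitely many branches. By (A) and (B), the orbit of $v$ under the $T_k$ is then finite. For $v\neq0$, \eqref{sumrule} forces $\chi\ge0$.\hfill$\Box$

\section{Spectral curve: case study}\label{cases}

We prove $(iii)$. Three textbook facts are used, see \cite[Chapter 4]{CS} and \cite[Chapters 1--2]{Hum}.
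\begin{itemize}
\item[(R1)] The roots of a finite simply-laced root system are exactly the vectors of squared length $2$ in its root lattice.
\item[(R2)] Such a system of rank $4$, $6$, $8$ with respectively $24$, $72$, $240$ roots is of type $D_4$, $E_6$, $E_8$.
\item[(R3)] For the Weyl groups of type $A_n$, $D_n$ ($n\ge4$), $E_6$, $E_8$, the smallest order of a non-zero orbit is $n+1$, $2n$, $27$, $240$ (the smallest index of a proper parabolic subgroup). Every non-zero orbit spans the space, so the action on it is faithful.
\end{itemize}
We write $M_w$ for $M_{\hat w}$. In each case, the two degrees of $P$ are those of $P_0$, by $(ii)$.

\subsection{$(a_1,a_2)$: lens spaces}\label{lens}

Take orthonormal vectors $(f_i)_{i\in\Z_{a_1}}$ and $(g_j)_{j\in\Z_{a_2}}$. The vectors $e_k=f_k-g_k$ satisfy \eqref{gram}, and $s_k$ exchanges $f_k$ and $g_k$. As $a_1$ and $a_2$ are coprime, all pairs $(f_i,g_j)$ occur. So $\G$ is the group of all permutations of these $a_1+a_2$ vectors, of type $A_{a_1+a_2-1}$, and we take them as our orbit. By \eqref{cyc}, $M_{f_i}=-\zeta_{a_1}^ix^{a_2}$ and $M_{g_j}=-\zeta_{a_2}^{-j}x^{-a_1}$. Each $s_k$ moves two elements of the orbit. Therefore
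\[
P_0=\big(y^{a_1}-(-1)^{a_1}x^{a}\big)\big(y^{a_2}-(-1)^{a_2}x^{-a}\big),\qquad \mathfrak g=1-(a_1+a_2)+a_1a_2 .
\]

\subsection{$(2,2,p)$}

Take orthonormal vectors $(f_j)_{j\in\Z_p}$ and $g$. The vectors $e_k=f_k+(-1)^kg$ satisfy \eqref{gram}. By \eqref{cyc}, $M_{f_j}=-\zeta_p^jx^{a/p}$ and $M_g=-1$.

If $p$ is odd, then $a=2p$ and the $e_k$ are all the vectors $f_j\pm g$. They generate the root system $D_{p+1}$. We take the orbit $\{\pm f_j,\pm g\}$, in which each $s_k$ moves four elements:
\[
P_0=(y+1)^2(y^p+x^{2p})(y^p+x^{-2p}),\qquad \mathfrak g=1-2(p+1)+4p=2p-1 .
\]

If $p$ is even, then $a=p$ and $s_k$ exchanges $(-1)^kf_k$ and $-g$. So $\G$ is the group of all permutations of these $p+1$ vectors, of type $A_p$, and we take them as our orbit:
\[
P_0=(y+1)\big(y^{p/2}-(-x)^{p/2}\big)\big(y^{p/2}+(-x)^{-p/2}\big),\qquad \mathfrak g=1-(p+1)+p=0 .
\]

\subsection{$(2,3,p)$: common features}

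For $p=3,4,5$ we have $a=1/\chi=6,12,30$, and we work in the lattice $L$. Call \emph{root} any $w\in L$ with $\langle w,w\rangle=2$. Call $w_m$ \emph{balanced} if its values differ from each other by at most $1$.

\begin{lemma}\label{roots}
The roots of level $0$ have one component equal to $\delta_i-\delta_j$ with $i\neq j$, and the others zero. The remaining roots are the triples of balanced vectors of level $\ell$, where $1\le|\ell|\le3,4,6$ for $p=3,4,5$ respectively.
\end{lemma}
\begin{proof}
The first claim is clear. At a fixed level, $\langle w,w\rangle$ is minimized exactly by the balanced triples. By \eqref{CS}, we only need to examine $1\le\ell\le3,4,7$. The squared length of a balanced vector on $\Z_q$ with sum $\ell$ is
\[
\begin{array}{c|ccccccc}
\ell&1&2&3&4&5&6&7\\\hline
q=2&1&2&5&8&13&18&25\\
q=3&1&2&3&6&9&12&17\\
q=4&1&2&3&4&&&\\
q=5&1&2&3&4&5&8&11
\end{array}
\]
Adding the rows $q=2,3,p$ and subtracting $\ell^2$ gives $2$ in the range to be examined, except at $\ell=7$ where it gives $4$.
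\end{proof}

For $w\in L$ of level $\ell$, we have $\hat w(k)=-\ell+\sum_mw_m(k)$. Hence \eqref{cyc} yields
\begin{equation}\label{Mw}
\boxed{M_w=x^{\ell}\,\prod_{m=1}^3\zeta_{a_m}^{\sum_jj\,w_m(j)},\qquad n(\hat w)=\ell .}
\end{equation}

The lattice $Q$ is easy to identify. Tuples of $\delta$'s generate all tuples with a common sum, and for pairwise coprime moduli every tuple of $\delta$'s comes from some $e_k$. Apply this to the components $(w_1,w_2)$ if $p=3$, to $(w_2,w_3)$ if $p=4$, and to all three if $p=5$. The remaining component is determined by these, and we find
\begin{equation}\label{Q}
\begin{array}{lll}
p=3:&Q=\{w\in L:\ w_2=w_3\},&\text{of rank }4,\\
p=4:&Q=\{w\in L:\ w_1(0)=w_3(0)+w_3(2)\},&\text{of rank }6,\\
p=5:&Q=L,&\text{of rank }8.
\end{array}
\end{equation}
By (R1) and (R2), counting the roots in $Q$ will identify $\mathfrak R$.

For $\Orb$ we take the vectors $\hat w$, where $w$ runs over the roots in a suitable coset of $Q$. This set is stable under $\G$. We will find that it has $8$, $27$ or $240$ elements, none of which is zero since no $M_w$ equals $1$. By (R3), it is then a single orbit, of minimal order.

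Finally, Cauchy--Schwarz shows that a root $w$ has $\hat w(k)\in\{0,\pm1\}$, unless $w=\pm e_k$, in which case $\hat w(k)=\pm2$. So \eqref{genus} and \eqref{sumrule} give
\begin{equation}\label{genus2}
\mathfrak g=1-d+\sum_w\ell(w)^2-\begin{cases}3a&\text{if the coset is }Q,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{$(2,3,3)$}

The lattice $Q$ contains $2,6,3,2$ roots of level $0,1,2,3$. With the negative levels, this makes $24$ roots, so $\mathfrak R=D_4$. We choose the coset $w_2-w_3=\delta_1-\delta_2$. Its roots are listed below, $w_1$ being any balanced vector with sum $\ell$.
\[
\begin{array}{|r|l|l|}
\hline \ell&(w_2,w_3)&\text{factor of }P_0\\\hline
2&(\delta_0+\delta_1,\ \delta_0+\delta_2)&y+x^2\\
1&(\delta_1,\ \delta_2)&y^2-x^2\\
0&(\delta_1-\delta_2,\ 0)\ \text{or}\ (0,\ \delta_2-\delta_1)&y^2+y+1\\
-1&(-\delta_2,\ -\delta_1)&y^2-x^{-2}\\
-2&(-\delta_0-\delta_2,\ -\delta_0-\delta_1)&y+x^{-2}\\\hline
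\end{array}
\]
Thus $d=8$, $\deg_xP=8$ and $\mathfrak g=1-8+2(2+4)=5$.

\subsection{$(2,3,4)$}

The lattice $Q$ contains $10,12,12,4,3$ roots of level $0,\ldots,4$. This makes $72$ roots, so $\mathfrak R=E_6$. We choose the coset $w_1(0)-w_3(0)-w_3(2)=1$. Its roots are listed below, $w_2$ being any balanced vector with sum $\ell$, and $\mathbf 1$ the constant function.
\[
\begin{array}{|r|l|l|l|}
\hline \ell&w_1&w_3&\text{factor of }P_0\\\hline
3&\mathbf 1+\delta_0&\mathbf 1-\delta_0\ \text{or}\ \mathbf 1-\delta_2&y^2-x^6\\
2&\mathbf 1&\delta_1+\delta_3&y^3+x^6\\
1&\delta_0&\delta_1\ \text{or}\ \delta_3&y^6+x^6\\
0&\delta_0-\delta_1&0&y+1\\
0&0&\delta_i-\delta_j,\ i\text{ odd},\ j\text{ even}&(y^2+1)^2\\
-1&-\delta_1&-\delta_0\ \text{or}\ {-\delta_2}&y^6-x^{-6}\\
-2&-\mathbf 1&-\delta_0-\delta_2&y^3-x^{-6}\\
-3&-\mathbf 1-\delta_1&\delta_1-\mathbf 1\ \text{or}\ \delta_3-\mathbf 1&y^2+x^{-6}\\\hline
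\end{array}
\]
Thus $d=27$, $\deg_xP=36$ and $\mathfrak g=1-27+2(6+12+18)=46$.

\subsection{$(2,3,5)$}

Here $Q=L$ and we take all the roots. There are $2+6+20=28$ of level $0$. For $1\le\ell\le6$, there are $\prod_{q=2,3,5}\binom{q}{\ell\bmod q}$ of level $\ell$, namely $30,30,20,15,6,5$. This makes $240$ roots, so $\mathfrak R=E_8$.

Consider the root of unity that the component on $\Z_q$ contributes to \eqref{Mw}, for $\ell\neq0$. A cyclic shift of this component multiplies it by $\zeta_q^\ell$. So it is equidistributed among the $q$-th roots of unity if the prime $q$ does not divide $\ell$. If $q$ divides $\ell$, the component is constant, and it contributes $(-1)^{\ell/2}$ for $q=2$, and $1$ for $q=3,5$. Ordering the factors by increasing $|\ell|$, we get
\[
P_0=\prod_{q=2,3,5}\Big(\frac{y^q-1}{y-1}\Big)^q\prod_{X=x^{\pm30}}(y^{30}-X)(y^{15}+X)^2(y^{10}-X)^2(y^{15}-X^2)(y^6-X)(y^5+X).
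\]
Thus $d=240$, $\deg_xP=540$, and
\[
\mathfrak g=1-240+2(30+120+180+240+150+180)-90=1471 .
\]
This completes the proof of Theorem~\ref{main}.\hfill$\Box$

\subsection{Comparison with the original table}\label{compare}

\noindent\textbf{$(2,2,p)$, $p$ odd.} The genus $2p-1$ is confirmed by the parametrization given in \cite[\S~6.3]{BE},
\[
x^2=z^{-2}\,\frac{\kappa^2z^{2p}-1}{z^{2p}-\kappa^2},\qquad 0<\kappa<1,
\]
which is a double cover of the $z$-sphere with $4p$ branch points.

\medskip

\noindent\textbf{$(2,2,p)$, $p$ even.} Parts $(i)$ and $(ii)$ also apply to the orbit $2\Orb$, which amounts to replacing $y$ by $y^2$. This gives $\deg_xP=2p$ and leaves the rest of the row unchanged.

\medskip

\noindent\textbf{Lens spaces.} With the notations of Lemma~\ref{local} and \S~\ref{lens}, put
\[
\tilde y_w=\tilde M_w\,e^{-u\Omega_{\hat w}/aa_1},\qquad \tilde M_{f_i}=\zeta_{a_1}^ix^{a_2},\qquad \tilde M_{g_j}=1 .
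\]
Near $\Gamma_k$, \eqref{yalpha} gives $\tilde y_{f_k}/\tilde y_{g_k}=e^{uF(z)/a_1}$. So \eqref{loc} holds for these functions with $1/a_1$ in place of $\chi$, and the proof of $(i)$ shows that $\prod_w(y-\tilde y_w)=0$ is another equation of the same covering $\mathcal S\to\widehat\C$. The leading terms of $\tilde y_w$ at $0$ and $\infty$ are $c^{\mp n(\hat w)/a_1\chi}\tilde M_w$, with $n(\hat f_i)=a_2$ and $n(\hat g_j)=-a_1$. By the argument of \S~\ref{newton}, this equation has the Newton polygon of $(y^{a_1}-x^{a_1a_2})(y-1)^{a_2}$, and the same boundary coefficients up to the resulting powers of $c$. Its degree in $x$ is $a_1a_2$.

\appendix

\section{Proof of Theorem~\ref{eq}}\label{app}

Since $a_m|\sinh(t/2a_m)|\le|\sinh(t/2)|$, we have for real $t\ne0$
\begin{equation}\label{concave}
-4\Psi''(t)=\frac{2-r}{\sinh^2(t/2)}+\sum_{m=1}^r\frac1{a_m^2\sinh^2(t/2a_m)}\ \ge\ \frac2{\sinh^2(t/2)}\ >0 .
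\end{equation}

\subsection{Existence and uniqueness}

Existence is shown in the usual way \cite[Chapter I]{ST}. We have $\mathcal E[\lambda]=\iint K\,\dd\lambda\,\dd\lambda$, where $K(t,t')=(t^2+t'^2)/4u-\Psi(t-t')/2$ is lower semicontinuous and tends to $+\infty$ at infinity. So $\mathcal E$ is lower semicontinuous with tight sublevel sets, and it attains its minimum $\mathcal E_0$, which is finite. Choose $A$ such that $K\ge\mathcal E_0+1$ outside $[-A,A]^2$. If a minimizer gives mass $\mu$ to $[-A,A]$, then $\mathcal E_0\ge\mu^2\mathcal E_0+(1-\mu^2)(\mathcal E_0+1)$, so $\mu=1$. Minimizers thus have compact support. Having finite energy, they have no atoms.

A compactly supported probability measure is the image of the Lebesgue measure of $(0,1)$ under a bounded non-decreasing function $X$, and
\[
\mathcal E=\int_0^1\frac{X(s)^2}{2u}\,\dd s-\iint_{s'<s}\Psi\big(X(s)-X(s')\big)\,\dd s\,\dd s' .
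\]
The first term is strictly convex in $X$, and the second is convex by \eqref{concave}. Hence the minimizer $\lambda$ is unique. In particular it is invariant under $t\mapsto-t$.

\subsection{The square of $F$}

Write $\Psi'(z)=2/z+\psi(z)$, where $\psi$ is odd and holomorphic in the strip. Then $F=U-2G$, with
\[
U(z)=\frac zu-\int\psi(z-t)\,\dd\lambda(t),\qquad G(z)=\int\frac{\dd\lambda(t)}{z-t}.
\]
Push $\lambda$ forward by $t\mapsto t+\epsilon f(t)$, for a smooth real function $f$. The difference quotients of $f$ are bounded on the support, so we can differentiate the energy at $\epsilon=0$ under the integral sign. Minimality gives
\[
\int f(t)U(t)\,\dd\lambda(t)=\iint\frac{f(t)-f(t')}{t-t'}\,\dd\lambda(t)\,\dd\lambda(t').
\]
By linearity we may take $f(t)=1/(z-t)$ with $z\notin\R$, and the right-hand side becomes $G(z)^2$. Therefore
\[
H(z)=F(z)^2=U(z)^2-4\int\frac{U(z)-U(t)}{z-t}\,\dd\lambda(t).
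\]
This is holomorphic in the whole strip, and real on $\R$.

When $z$ tends to $t\in\R$ from above, $(\mathrm{Im}\,F)^2=(|H|-\mathrm{Re}\,H)/2$ tends to $\max(-H(t),0)$ and $\mathrm{Im}\,U$ tends to $0$, locally uniformly in $t$, while $\mathrm{Im}\,G<0$. By Stieltjes inversion, $\lambda$ has density $\rho=\sqrt{\max(-H,0)}/2\pi$. Its support is the closure of $\{t\in\R:H(t)<0\}$, and $F(t\pm\ii0)=\pm2\ii\pi\rho(t)$ there.

\subsection{The support and its edges}

Suppose that the support has a bounded gap. In the gap, $F$ is real and $F'\ge1/u$, by \eqref{defF} and \eqref{concave}. But $F^2=H$ vanishes at both ends of the gap, which is absurd. So the support is a segment $[-\tau,\tau]$.

Suppose next that $H$ has a multiple zero at a point $t_0$ of the support. Then $F(t_0+\ii\epsilon)=O(\epsilon)$ as $\epsilon\to0^+$. Since $\mathrm{Im}\,U(t_0+\ii\epsilon)=O(\epsilon)$ as well,
\[
\int\frac{\dd\lambda(t)}{(t-t_0)^2+\epsilon^2}=-\frac{\mathrm{Im}\,G(t_0+\ii\epsilon)}{\epsilon}
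\]
remains bounded. Thus $(t-t_0)^{-2}$ is $\lambda$-integrable. By dominated convergence and \eqref{concave},
\[
F'(t_0+\ii\epsilon)\longrightarrow b=\frac1u-\int\Psi''(t_0-t)\,\dd\lambda(t)>0 .
\]
Hence $F(t_0+\ii\epsilon)\sim\ii b\epsilon$, and so $H(z)\sim b^2(z-t_0)^2$. Then $H\ge0$ on a real neighborhood of $t_0$, although $t_0$ is in the support. This contradiction shows that the zeros of $H$ in $[-\tau,\tau]$ are simple. As $H\le0$ on this segment and $H\ge0$ on the rest of $\R$, they are exactly $\pm\tau$.\hfill$\Box$

\end{document}
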